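\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\supp}{supp}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\calG}{\mathcal{G}}

\title{A short proof of the bounds on the $R_\infty$-nilpotency index\\ of right-angled Artin groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short proof is given of Witdouck's theorem that non-abelian right-angled Artin groups have the $R_\infty$-property, including both bounds on the $R_\infty$-nilpotency index. After the standard passage to the graded Lie algebra, the proof is self-contained and needs only linear algebra.
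\end{abstract}

\section{Introduction and results}

An automorphism $\varphi$ of a group $G$ determines an action of $G$ on itself by $z\cdot x=zx\varphi(z)^{-1}$. The number of orbits is the \emph{Reidemeister number} $R(\varphi)$, an invariant that comes from Nielsen fixed point theory. We write $\gamma_1(G)=G$ and $\gamma_{i+1}(G)=[G,\gamma_i(G)]$.

\begin{definition}
The group $G$ has the \emph{$R_\infty$-property} if $R(\varphi)=\infty$ for every $\varphi\in\Aut(G)$. Its \emph{$R_\infty$-nilpotency index} is the infimum of the integers $c\geq1$ for which $G/\gamma_{c+1}(G)$ has this property.
\end{definition}

A group whose $R_\infty$-nilpotency index is finite has the $R_\infty$-property itself, because every automorphism descends to $G/\gamma_{c+1}(G)$ and orbits are mapped onto orbits.

Let $\Gamma=(V,E)$ be a finite simple graph. Its right-angled Artin group and the nilpotent quotients of that group are
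\[
A(\Gamma)=\big\langle V \,\big|\, [v,w]=1 \text{ if } \{v,w\}\notin E\big\rangle,
\qquad A(\Gamma,c)=A(\Gamma)/\gamma_{c+1}(A(\Gamma)).
\]
With this convention $A(\Gamma)$ is non-abelian exactly when $E\neq\emptyset$. Building on work of Roman'kov \cite{Ro}, Dekimpe and Gon\c{c}alves \cite{DG} showed that the free group of rank $r\geq2$ has $R_\infty$-nilpotency index $2r$. Dekimpe and Senden \cite{DS} conjectured that every non-abelian $A(\Gamma)$ has the $R_\infty$-property and confirmed this for several families of graphs. Witdouck \cite{Wi} proved the conjecture in a quantitative form, which we now state.

Write $v\sim w$ if $v=w$ or if interchanging $v$ and $w$ is an automorphism of $\Gamma$. The classes of this equivalence relation are the \emph{coherent components}, and $\Lambda$ is the set of them. Let $\overline E$ consist of the sets $\{\lambda,\mu\}\subseteq\Lambda$ such that some edge joins a vertex of $\lambda$ to a vertex of $\mu$; here $\lambda=\mu$ is allowed. Put
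\[
\xi(\Gamma)=\min_{\{\lambda,\mu\}\in\overline E}\big(|\lambda|+|\mu|\big),
\qquad
\Xi(\Gamma)=\min_{\{\lambda,\mu\}\in\overline E}\big(|\lambda\cup\mu|+\max\{|\lambda|,|\mu|\}\big).
\]
The term in the second minimum is $2|\lambda|$ if $\lambda=\mu$, and $\max\{2|\lambda|+|\mu|,\,|\lambda|+2|\mu|\}$ otherwise.

\begin{theorem}[Witdouck]\label{thm:main}
Suppose that $E\neq\emptyset$. Then $A(\Gamma)$ has the $R_\infty$-property, and its $R_\infty$-nilpotency index is at least $\xi(\Gamma)$ and at most $\Xi(\Gamma)$.
\end{theorem}

The only earlier proof known to us is the one in \cite{Wi}, which is also the source quoted in the later papers \cite{LW,So}. We keep its overall plan, which extends that of \cite{DG}: blocks of determinant $-1$ give the lower bound, and products of two or three block determinants give the upper bound. The steps become simpler in four ways.

\begin{itemize}
\item In \cite{Wi}, automorphisms are put in block form using the structure theorem for the graded automorphism group \cite{DaM,DeM,DW1}, the Jordan decomposition and a conjugacy theorem for reductive subgroups. Here we count a rank and then delete the matrix entries that link vertices of different degrees (Section~\ref{sec:aut}).
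\item The non-vanishing of Lie brackets is derived in \cite{Wi} from results of \cite{DW2}. Here it is read off from $2\times2$ matrices (Section~\ref{sec:brackets}).
\item The lower bound in \cite{Wi} needs a family of Pisot units with few multiplicative relations. Here one rational diagonal matrix shows that a certain polynomial is non-zero, and this suffices (Section~\ref{sec:lower}).
\item The upper bound in \cite{Wi} needs a case analysis of roots of unity according to cycle lengths. Here we pass to the first power of the automorphism that preserves a pair of components and sum over an orbit, so that cycle lengths play no role (Section~\ref{sec:upper}).
\end{itemize}

Several of these tools have precedents. Vertex degrees are used to find characteristic subgroups in \cite{DS,DL}. The $2\times2$ matrices are a Lie algebra variant of the Magnus embedding \cite{Ma}, and metabelian quotients already detect the eigenvalue $1$ for free groups in \cite{DG}. Section~\ref{sec:lower} incorporates the usual proof that $\SL_n(\Z)$ is Zariski dense in $\SL_n(\C)$. Orbit sums in degrees one and two occur in \cite[Section~5]{Wi}, in the proof of a separate theorem on transposition-free graphs that is not treated here.

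\section{Passing to the graded Lie algebra}\label{sec:lie}

For a group $G$, let $\gr(G)=\bigoplus_{i\geq1}\big(\gamma_i(G)/\gamma_{i+1}(G)\big)\otimes\C$, with the Lie bracket induced by the commutator. Let $L=\bigoplus_{i\geq1}L_i$ be the complex Lie algebra with generators $V$, placed in degree one, and relations $[v,w]=0$ for $\{v,w\}\notin E$. Thus $L_1$ has basis $V$, and $L_2$ has a basis consisting of one bracket $[v,w]$ for each edge $\{v,w\}$. We quote two standard facts, and nothing else.

\begin{theorem}[{\cite[Theorem~2.1]{DK}}]\label{thm:DK}
The identity on $V$ induces an isomorphism of graded Lie algebras $L\cong\gr(A(\Gamma))$. In particular, $\gr(A(\Gamma,c))\cong L/\bigoplus_{i>c}L_i$.
\end{theorem}

\begin{lemma}[{\cite[Corollary~4.2]{Ro}, \cite[Section~2]{DG}}]\label{lem:crit}
An automorphism $\varphi$ of a finitely generated nilpotent group $G$ has $R(\varphi)=\infty$ if and only if the induced map on $\gr(G)$ has eigenvalue $1$.
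\end{lemma}

Define
\[
\calG=\big\{g\in\GL(L_1)\ \big|\ [gv,gw]=0\text{ for all }v,w\in V\text{ with }\{v,w\}\notin E\big\}.
\]
Each $g\in\calG$ extends to a graded endomorphism of $L$, also written $g$. It is surjective, hence bijective on each $L_i$. So $\calG$ is the group of graded automorphisms of $L$. The function
\[
\Delta_c(g)=\prod_{i=1}^c\det\big(1-g|_{L_i}\big)
\]
is invariant under conjugation in $\calG$. It is a polynomial in the entries of $g|_{L_1}$, since $L_i$ is spanned by brackets of vertices.

Let $\calG_\Z$ be the subgroup of those $g\in\calG$ whose matrix in the basis $V$ is integral of determinant $\pm1$. Let $\varphi\in\Aut(A(\Gamma,c))$, and assume that $c\geq2$ or that $\varphi$ comes from an automorphism of $A(\Gamma)$. By the two quoted facts, $\varphi$ acts on the abelianization by an element $g\in\calG_\Z$, and
\begin{equation}\label{eq:crit}
R(\varphi)=\infty\iff\Delta_c(g)=0.
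\end{equation}

\section{Graded automorphisms in block form}\label{sec:aut}

For $\lambda\in\Lambda$, let $U_\lambda\subseteq L_1$ be the span of $\lambda$. Every permutation of $V$ that preserves each coherent component is an automorphism of $\Gamma$. Hence the vertices of a component all have the same degree, and
\begin{equation}\label{eq:join}
\text{if }\{\lambda,\mu\}\in\overline E,\text{ then any two distinct vertices }v\in\lambda,\ w\in\mu\text{ are adjacent.}
\end{equation}
So if $v\in\lambda$ and $w\in\mu$ are distinct and non-adjacent, then $[U_\lambda,U_\mu]=0$. It follows that
\begin{equation}\label{eq:blocks}
\prod_{\lambda\in\Lambda}\GL(U_\lambda)\subseteq\calG.
\end{equation}

Write $N(v)$ for the set of neighbours of $v$. For $x=\sum_v x_vv\in L_1$, put $\supp(x)=\{v\mid x_v\neq0\}$ and $r(x)=\dim\,[x,L_1]$. The function $r$ is $\calG$-invariant, and $r(v)=\deg v$ for $v\in V$.

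\begin{lemma}\label{lem:rank}
If $u\in\supp(x)$, then $r(x)\geq\deg u$. If equality holds, then $N(v)\subseteq N(u)\cup\{u\}$ for every $v\in\supp(x)$.
\end{lemma}

\begin{proof}
Let $p$ be the coordinate projection of $L_2$ onto $[u,L_1]$, the span of the edges at $u$. For each vertex $w\neq u$ we have $p[x,w]=x_u[u,w]$. So $p$ maps $[x,L_1]$ onto $[u,L_1]$, which gives the inequality. If equality holds, then $p$ is injective on $[x,L_1]$. For $w\notin N(u)\cup\{u\}$ we then get $[x,w]=0$, which means that $w$ has no neighbour in $\supp(x)$.
\end{proof}

\begin{lemma}\label{lem:block}
For each $g\in\calG_\Z$ there is a $g_0\in\calG_\Z$ that permutes the subspaces $U_\lambda$ and satisfies $\Delta_c(g_0)=\Delta_c(g)$ for all $c$.
\end{lemma}

\begin{proof}
Write $gv=\sum_u g_{uv}u$. Since $r(gv)=\deg v$, Lemma~\ref{lem:rank} gives $g_{uv}=0$ whenever $\deg u>\deg v$. For $t\neq0$ define $D_t\in\calG$ by $D_tv=t^{\deg v}v$. The entries of $D_t^{-1}gD_t$ are $t^{\deg v-\deg u}g_{uv}$, so
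\[
g_0=\lim_{t\to0}D_t^{-1}gD_t
\]
exists. It is the integer matrix obtained from $g$ by keeping only the entries with $\deg u=\deg v$. By continuity, $\det g_0=\det g=\pm1$, the equations defining $\calG$ hold for $g_0$, and $\Delta_c(g_0)=\Delta_c(g)$.

Let $\lambda$ be a component with vertices of degree $d$, and let $0\neq x\in U_\lambda$. By \eqref{eq:blocks}, $x$ lies in the $\calG$-orbit of a vertex of $\lambda$, so $r(g_0x)=d$. All vertices of $\supp(g_0x)$ have degree $d$. By Lemma~\ref{lem:rank}, any two of them, say $u$ and $v$, have the same neighbours outside $\{u,v\}$, that is, $u\sim v$. Hence the vector space $g_0U_\lambda$ lies in the finite union $\bigcup_\nu U_\nu$, and therefore in a single $U_\nu$. The same argument applies to $g_0^{-1}$, so $g_0$ permutes these subspaces.
\end{proof}

\section{Detecting non-zero Lie brackets}\label{sec:brackets}

\begin{lemma}\label{lem:rep}
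Let $\{\lambda,\mu\}\in\overline E$ and $s\geq0$. Take non-zero elements $z\in[U_\lambda,U_\mu]$ and $x_1,\ldots,x_s\in U_\lambda+U_\mu$, and put
\[
y=[x_s,[\ldots,[x_1,z]\ldots]]\in L_{s+2}.
\]
Then there is a Lie algebra homomorphism $\rho$, defined on $L$, such that $\rho(y)\neq0$ and $\rho(v)=0$ for all vertices $v\notin\lambda\cup\mu$.
\end{lemma}

\begin{proof}
If $\lambda\neq\mu$, put $P=\lambda$ and $Q=\mu$. If $\lambda=\mu$, let $Q$ consist of one endpoint of an edge that has non-zero coefficient in $z$, and put $P=\lambda\setminus Q$. In both cases some edge between $P$ and $Q$ has non-zero coefficient in $z$, and by \eqref{eq:join} every vertex of $P$ is adjacent to every vertex of $Q$.

Regard $L_1$ as the space of linear forms in the polynomial ring $\C[V]$. The matrices
\[
X=\begin{pmatrix}1&0\\0&0\end{pmatrix},\qquad Y=\begin{pmatrix}0&1\\0&0\end{pmatrix}
\]
satisfy $[X,Y]=Y$. Define $\rho\colon L\to\mathfrak{gl}_2(\C[V])$ on the vertices by
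\[
\rho(v)=vX\quad(v\in P),\qquad \rho(v)=v(X+Y)\quad(v\in Q),\qquad \rho(v)=0\quad(v\notin P\cup Q).
\]
Non-adjacent vertices have commuting images, so $\rho$ is well defined. We have $\rho[v,w]=vwY$ for $v\in P$ and $w\in Q$, and $\rho$ kills the brackets belonging to all other edges. These monomials $vw$ are distinct, so $\rho(z)=qY$ for a non-zero polynomial $q$. Finally, $\rho(x_j)\in x_jX+\C[V]Y$, and hence $\rho(y)=x_s\cdots x_1\,qY\neq0$.
\end{proof}

\section{The two bounds on the $R_\infty$-nilpotency index}

From now on $E\neq\emptyset$. Theorem~\ref{thm:main} follows from Propositions~\ref{prop:lower} and~\ref{prop:upper}.

\subsection{Lower bound}\label{sec:lower}

\begin{prop}\label{prop:lower}
If $1\leq c<\xi(\Gamma)$, then $A(\Gamma,c)$ has an automorphism with finite Reidemeister number.
\end{prop}

\begin{proof}
Choose a vertex $v_\lambda$ in each component $\lambda$. Assign pairwise distinct primes $t_v$ to all the remaining vertices of $\Gamma$, and define $t_{v_\lambda}$ by $\prod_{v\in\lambda}t_v=-1$. Let $D\in\calG$ be given by $Dv=t_vv$. We first show that $\Delta_c(D)\neq0$.

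The space $L_i$ is spanned by the brackets $b=[v_i,[\ldots,[v_2,v_1]\ldots]]$ of vertices, and $D$ multiplies $b$ by $\prod_vt_v^{e_v}$, where $e_v$ counts the occurrences of $v$ in $b$. Suppose that $b\neq0$ and that this product is $1$. We must show that $i\geq\xi(\Gamma)$. No $t_v$ equals $1$, so $i\geq2$. By unique factorization, $e_v$ takes a constant value $e_\nu$ on each component $\nu$. The sign of the product then shows that $\sum_\nu e_\nu$ is even. Let $\lambda$ be the component of $v_1$.
\begin{itemize}
\item If all letters of $b$ lie in $\lambda$, then $e_\lambda\geq2$. Also $\{\lambda\}\in\overline E$, because $[v_2,v_1]\neq0$. Thus $i\geq2|\lambda|\geq\xi(\Gamma)$.
\item Otherwise, let $v_j$ be the first letter outside $\lambda$ and let $\mu$ be its component. As $b\neq0$, the vertex $v_j$ is adjacent to one of $v_1,\ldots,v_{j-1}$. Thus $\{\lambda,\mu\}\in\overline E$ and $i\geq|\lambda|+|\mu|\geq\xi(\Gamma)$.
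\end{itemize}

We now replace $D$ by an integer matrix. Let $J\in\calG$ negate each $v_\lambda$ and fix the other vertices. Then $J^{-1}D$ lies in $\prod_\lambda\SL(U_\lambda)$, which is generated by elementary matrices. So
\[
D=J\,T_1(\alpha_1)\cdots T_m(\alpha_m)\qquad\text{for some }\alpha_1,\ldots,\alpha_m\in\C,
\]
where each $T_j(\tau)$ sends one vertex $v$ to $v+\tau w$, with $w\sim v$ and $w\neq v$, and fixes the other vertices. The polynomial
\[
(\tau_1,\ldots,\tau_m)\longmapsto\Delta_c\big(J\,T_1(\tau_1)\cdots T_m(\tau_m)\big)
\]
is non-zero at $(\alpha_1,\ldots,\alpha_m)$. It is therefore non-zero at some $(n_1,\ldots,n_m)\in\Z^m$.

Each factor of $g=J\,T_1(n_1)\cdots T_m(n_m)$ lifts to a familiar automorphism of $A(\Gamma)$ (compare \cite{Se}). For $J$, invert the generators $v_\lambda$. For $T_j(n)$, send $v$ to $vw^n$ and fix the other generators. This respects the relations, since a vertex $u\neq v$ that is not adjacent to $v$ is not adjacent to $w$ either, and its inverse is $v\mapsto vw^{-n}$. So $g$ comes from an automorphism of $A(\Gamma)$. By \eqref{eq:crit}, the induced automorphism of $A(\Gamma,c)$ has finite Reidemeister number.
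\end{proof}

\subsection{Upper bound}\label{sec:upper}

\begin{prop}\label{prop:upper}
If $\{\lambda,\mu\}\in\overline E$ and $c=|\lambda\cup\mu|+\max\{|\lambda|,|\mu|\}$, then $A(\Gamma,c)$ has the $R_\infty$-property.
\end{prop}

\begin{proof}
Put $W=U_\lambda+U_\mu$ and $n=\dim W=|\lambda\cup\mu|$, so that $c>n\geq2$. By \eqref{eq:crit} and Lemma~\ref{lem:block}, it suffices to take $g\in\calG_\Z$ permuting the subspaces $U_\nu$ and to find a non-zero fixed vector of $g$ of degree at most $c$.

Let $k\geq1$ be minimal such that $h=g^k$ preserves the set $\{U_\lambda,U_\mu\}$. Both $h$ and $h^{-1}$ restrict to integer matrices on $W$, so the eigenvalues $a_1,\ldots,a_n$ of $h|_W$, listed with multiplicity, have product $\pm1$. The subspace $[U_\lambda,U_\mu]$ is non-zero and $h$-invariant, so it contains an eigenvector $z$ of $h$. Since $[W,W]$ is an $h$-equivariant quotient of $\bigwedge^2W$, we may number the $a_j$ so that $hz=a_1a_2z$.

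We claim that there is a possibly empty list $b_1,\ldots,b_s$ of eigenvalues of $h|_W$, with repetitions allowed, such that
\begin{equation}\label{eq:product}
a_1a_2\,b_1\cdots b_s=1\qquad\text{and}\qquad s+2\leq c.
\end{equation}
\begin{enumerate}[label=(\roman*)]
\item If $\det h|_W=1$, take $a_3,\ldots,a_n$.
\item If $\det h|_W=-1$ and $h$ preserves $U_\lambda$ and $U_\mu$ (as it does when $\lambda=\mu$), then $h$ has determinant $-1$ on one of these spaces. Take $a_3,\ldots,a_n$, followed by all the eigenvalues of $h$ on that space, with multiplicity.
\item If $\det h|_W=-1$ and $h$ interchanges $U_\lambda\neq U_\mu$, then the map that is $1$ on $U_\lambda$ and $-1$ on $U_\mu$ conjugates $h|_W$ to $-h|_W$. So the negative of an eigenvalue is again an eigenvalue. If $n>2$, take $-a_3,a_4,\ldots,a_n$. If $n=2$, then $\{a_1,a_2\}=\{1,-1\}$, and we take the single eigenvalue $-1$.
\end{enumerate}
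This proves the claim.

Choose non-zero vectors $x_j\in W$ with $hx_j=b_jx_j$; they need not be distinct. Let $y\in L_{s+2}$ and $\rho$ be as in Lemma~\ref{lem:rep}. By \eqref{eq:product} we have $g^ky=y$, so $g$ fixes
\[
\widetilde y=y+gy+\cdots+g^{k-1}y\in L_{s+2}.
\]
For $0<j<k$, the minimality of $k$ shows that one of $g^jU_\lambda$ and $g^jU_\mu$ is spanned by vertices outside $\lambda\cup\mu$. So $\rho$ kills $g^jz\in[g^jU_\lambda,g^jU_\mu]$, and hence also $g^jy$. Therefore $\rho(\widetilde y)=\rho(y)\neq0$, and $\widetilde y$ is the required fixed vector.
\end{proof}

\begin{thebibliography}{99}

\bibitem{DaM} S.~G. Dani and M.~G. Mainkar, \emph{Anosov automorphisms on compact nilmanifolds associated with graphs}, Trans. Amer. Math. Soc. 357 (2005), 2235--2251.

\bibitem{DG} K. Dekimpe and D.~L. Gon\c{c}alves, \emph{The $R_\infty$ property for free groups, free nilpotent groups and free solvable groups}, Bull. Lond. Math. Soc. 46 (2014), 737--746; arXiv:1303.1346.

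\bibitem{DL} K. Dekimpe and M. Lathouwers, \emph{The Reidemeister spectrum of 2-step nilpotent groups determined by graphs}, Comm. Algebra 51 (2023).

\bibitem{DS} K. Dekimpe and P. Senden, \emph{The $R_\infty$-property for right-angled Artin groups}, Topology Appl. 293 (2021); arXiv:2005.14487.

\bibitem{DeM} J. Der\'e and M. Mainkar, \emph{Anosov diffeomorphisms on infra-nilmanifolds associated to graphs}, arXiv:2008.09717.

\bibitem{DW1} J. Der\'e and T. Witdouck, \emph{Classification of $K$-forms in nilpotent Lie algebras associated to graphs}, arXiv:2201.13385.

\bibitem{DW2} J. Der\'e and T. Witdouck, \emph{A characterization of Anosov rational forms in nilpotent Lie algebras associated to graphs}, arXiv:2305.07409.

\bibitem{DK} G. Duchamp and D. Krob, \emph{The lower central series of the free partially commutative group}, Semigroup Forum 45 (1992), 385--394.

\bibitem{LW} M. Lathouwers and T. Witdouck, \emph{$R_\infty$-property for groups commensurable to nilpotent quotients of RAAGs}, arXiv:2402.15320.

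\bibitem{Ma} W. Magnus, \emph{On a theorem of Marshall Hall}, Ann. of Math. 40 (1939), 764--768.

\bibitem{Ro} V. Roman'kov, \emph{Twisted conjugacy classes in nilpotent groups}, J. Pure Appl. Algebra 215 (2011), 664--671.

\bibitem{Se} H. Servatius, \emph{Automorphisms of graph groups}, J. Algebra 126 (1989), 34--60.

\bibitem{So} I. Soroko, \emph{Property $R_\infty$ for Artin and Coxeter groups whose outer automorphisms are length-preserving}, arXiv:2610.13904.

\bibitem{Wi} T. Witdouck, \emph{The $R_\infty$-property for right-angled Artin groups and their nilpotent quotients}, arXiv:2304.01077.

\end{thebibliography}

\end{document}
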